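\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,enumitem}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{conj}{Conjecture}
\newcommand{\C}{\mathbf{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}

\title{On left-orderable groups, leading terms of affiliated operators
and the Atiyah conjecture for bordered matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We define leading terms for operators affiliated to the von Neumann algebra of a
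left-ordered group $G$. Using the Fuglede--Kadison determinant, we prove that
(1) the operators supported on $\{g\ge 1\}$ satisfy an Ore condition, and their
fractions form a local ring; (2) every product of nonzero elements of $\C[G]$ and
their inverses has a leading term, and has at most one eigenvalue; (3) the von
Neumann rank of a nonsingular direct sum of matrices over cyclic subgroups,
bordered by one arbitrary column and arbitrarily many rows, is an integer. These
are partial results. They settle neither the strong Atiyah conjecture nor Malcev's
embedding problem for left-orderable groups.
\end{abstract}

\section{Introduction}\label{introduction}

A left-ordered group is a group $G$ with a total order such that $x<y$ implies
$gx<gy$. Malcev \cite{Mal} and Neumann \cite{Neu} showed that if the order is also
invariant on the right, then the group algebra over any field embeds in a division
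ring. Malcev's problem asks whether one-sided invariance is enough. It is Problem
1.6 of the Kourovka Notebook, and it is recorded as open in \cite{MD}.

Over $\C$ there is a natural candidate for the division ring. Let $\N$ be the von
Neumann algebra of $G$, and let $\U$ be its algebra of affiliated operators. The
strong Atiyah conjecture for a torsion-free group predicts that the von Neumann
rank $\rk A$ of every matrix $A$ over $\C[G]$ is an integer. By a theorem of
Linnell \cite{Lin2}, this holds if and only if the division closure of $\C[G]$ in
$\U$ is a division ring.

The following approaches to these questions appear in the literature.
\begin{enumerate}
\item Formal series. Dubrovin \cite{Dub} proved that, for a left-ordered group,
every nonzero element of the group algebra acts bijectively on the series with
well-ordered support. He conjectured that the division closure of the group
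algebra in the endomorphism ring of this space is a division ring. See \cite{Gr}
for the case of Conradian orders.
\item Positivity of the trace. Linnell \cite{Lin1} proved that, for a
left-orderable group, every nonzero element of $\C[G]$ is invertible in $\U$. This
is the Atiyah conjecture for $1\times1$ matrices.
\item Induction along homomorphisms to $\mathbf Z$. Jaikin-Zapirain and
L\'opez-\'Alvarez \cite{JL} proved the conjecture for locally indicable groups.
Their induction is not available for a finitely generated perfect group.
\item Geometry. Bunina, Miasnikov and Muliarchyk \cite{BMM} proved the conjecture
for torsion-free subgroups of hyperbolic groups.
\end{enumerate}

The first approach gives leading terms but no rank, and the second gives a rank but
no leading terms for inverses. Indeed, the inverse of $1-2g$ in $\ell^2(G)$ is a
series in $g^{-1}$, so for $g>1$ its support has no least element. The purpose of
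this paper is to construct leading terms inside $\U$, for every left-ordered group.
We say at the outset that this falls short of the two problems above. We obtain
the Atiyah conjecture only for matrices of the special shapes described below.

Write an element of $\N$ as $a=\sum a_g g$. Let
$$\HH=\{a\in\N \mid a_g=0 \text{ for all } g<1\},$$
and write $a(0)=a_1$ for $a\in\HH$. For $G=\mathbf Z$, this is the algebra of
bounded analytic functions on the disk, with evaluation at the origin. In Section
\ref{ore-section}, we will prove the following theorem.

\begin{theorem}\label{main-ore}
Let $G$ be a left-ordered group. The set
$$\OO=\{as^{-1}\mid a,s\in\HH,\ s(0)\neq0\}$$
is a local subring of $\U$, and $\varepsilon(as^{-1})=a(0)/s(0)$ is a ring
homomorphism from $\OO$ onto $\C$.
\end{theorem}

Let $\m$ be the kernel of $\varepsilon$.

\begin{definition}\label{leading-def}
An element $f\in\U$ has leading term $cy$, where $c\in\C^\times$ and $y\in G$, if
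$f\in y(c+\m)$. We call $f$ monotone if there are an order preserving bijection
$\varphi_f$ of $G$ and a function $c_f\colon G\to\C^\times$ such that $fx$ has
leading term $c_f(x)\varphi_f(x)$ for every $x\in G$.
\end{definition}

Let $\F\subset\U$ be the linear span of the elements $g\,\psi(h)\,g'$, where
$g,g',h\in G$, $h\ne1$, and $\psi\in\C(X)$ is a rational function. It contains
$\C[G]$. In Sections \ref{monotone-section} and \ref{fraction-section}, we will
prove an analytic counterpart of Dubrovin's theorem.

\begin{theorem}\label{main-monotone}
The monotone elements form a subgroup of $\U^\times$, which contains every nonzero
element of $\F$. The map $f\mapsto\varphi_f$ is a homomorphism from this subgroup
to the group of order preserving bijections of $G$.
\end{theorem}

In Section \ref{rank-section}, we will deduce two statements about ranks. Both are
predicted by the Atiyah conjecture, and neither needs a hypothesis on $G$ beyond
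left-orderability.

\begin{theorem}\label{main-eigenvalue}
Let $G$ be left orderable, and let $f\in\U$ be a product of nonzero elements of
$\F$ and their inverses. Then $f-\lambda$ is invertible in $\U$ for all
$\lambda\in\C$ with at most one exception. If there is an exception $\lambda$, then
for every left order on $G$ and every $x\in G$, the leading term of $fx$ is
$\lambda x$.
\end{theorem}

\begin{theorem}\label{main-rank}
Let $G$ be left orderable, and let
$$A=\begin{pmatrix}B&u\\ v&d\end{pmatrix}$$
be a matrix over $\C[G]$ in which $u$ and $d$ have one column. Suppose that
$B=B_1\oplus\cdots\oplus B_k$, where each $B_i$ is a square matrix with nonzero
determinant over the group algebra of a cyclic subgroup of $G$. Then $\rk A$ is an
integer.
\end{theorem}

The cyclic subgroups in Theorem \ref{main-rank} need not be related to each other,
and $u$, $v$ and $d$ are arbitrary. In particular, the supports of the entries may
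generate a perfect group. When $B$ is empty, we recover Linnell's theorem.

The analytic tools are Arveson's subdiagonal algebras \cite{Arv} and Labuschagne's
Jensen inequality \cite{Lab}; see \cite{BL} for a survey. The construction of a
subdiagonal algebra from an ordered group goes back to \cite{Arv}, and Austin
\cite{Aus} used its extension to invariant random orders to study determinants.
The order preserving bijection attached to an element of the group algebra is taken
from \cite{Dub}.

Our argument stops when the leading terms of two monotone elements cancel, because
we do not know that their sum has another leading term. The following statement
would remove this difficulty. It would imply the strong Atiyah conjecture for
left-orderable groups, and so solve Malcev's problem in characteristic zero. We do
not prove it.

\begin{conj}
For a left-ordered group $G$, every nonzero element of the division closure of
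$\C[G]$ in $\U$ has a leading term.
\end{conj}

\section{The subdiagonal algebra of a left-ordered group}\label{algebra-section}

This section collects the facts about $\HH$ that we need. From now on, $G$ is a
left-ordered group.

Let $\tau(a)=a_1$ be the trace on $\N$, and let $\tau_n$ be the unnormalized trace
on $M_n(\N)$. The Fuglede--Kadison determinant of $A\in M_n(\N)$ is
$$\Delta(A)=\lim_{\delta\to0^+}\exp\tau_n\bigl(\log(|A|+\delta)\bigr).$$
For a scalar matrix it equals $|\det A|$. If $\Delta(A)>0$, then $A$ is injective.
As $M_n(\N)$ is a finite von Neumann algebra, $A$ is then invertible in $M_n(\U)$.

The set $\{g\ge1\}$ is a monoid, in which a product equals $1$ only if both factors
do. Hence $\HH$ is a weak-$*$ closed subalgebra of $\N$, and $a\mapsto a(0)$ is a
homomorphism on it. We have $\HH\cap\HH^*=\C$. The space $\HH+\HH^*$ contains
$\C[G]$, so it is weak-$*$ dense in $\N$. Therefore $M_n(\HH)$ is a finite
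subdiagonal subalgebra of $M_n(\N)$, with diagonal $M_n(\C)$ and expectation
$A\mapsto A(0)$. It is maximal by Exel's theorem \cite{Ex}. The next two theorems
are known for all such algebras.

\begin{theorem}[Arveson \cite{Arv}]\label{factorization}
If $W\in M_n(\N)$ is positive and invertible in $M_n(\N)$, then $W=H^*H$ for some
$H$ such that both $H$ and $H^{-1}$ lie in $M_n(\HH)$.
\end{theorem}

\begin{theorem}[Labuschagne \cite{Lab}]\label{jensen}
For every $A\in M_n(\HH)$, we have $|\det A(0)|\le\Delta(A)$.
\end{theorem}

Let $\mathcal S=\{s\in\HH\mid s(0)\ne0\}$. This set is closed under multiplication.
By Theorem \ref{jensen}, its elements are invertible in $\U$. So the set $\OO$ of
Theorem \ref{main-ore} is defined.

The reverse of a left order is again a left order. Its algebra is $\HH^*$, and we
write $\OO^{\mathrm{rev}}$ for the corresponding set of fractions.

\section{Kernels in $\HH$ and the local ring $\OO$}\label{ore-section}

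Here we prove Theorem \ref{main-ore}. The main step is to lift the kernel of the
scalar matrix $A(0)$ to the kernel of $A$.

\begin{theorem}\label{kernel}
Let $A$ be an $m\times n$ matrix over $\HH$ with $m<n$, and suppose that $A(0)$ has
rank $m$. Then there is an $n\times(n-m)$ matrix $K$ over $\HH$ such that $AK=0$
and $K(0)$ has rank $n-m$.
\end{theorem}

\begin{proof}
For $t\ge1$, let $W_t=I_n+t^2A^*A$. By Theorem \ref{factorization}, we can write
$W_t=H_t^*H_t$ with $H_t$ and $K_t=H_t^{-1}$ in $M_n(\HH)$. The identity
$K_t^*W_tK_t=I_n$ reads
$$K_t^*K_t+t^2(AK_t)^*(AK_t)=I_n .$$
Hence
\begin{equation}\label{norms}
\|K_t\|\le1,\qquad \|AK_t\|\le t^{-1}.
\end{equation}

The operators $A^*A$ and $AA^*$ have the same spectral distribution away from zero.
With $C=(1+\|A\|^2)^{1/2}$, this gives
$$\Delta(H_t)^2=\Delta(W_t)=\Delta(I_m+t^2AA^*)\le(Ct)^{2m}.$$
Since $K_t(0)=H_t(0)^{-1}$, Theorem \ref{jensen} yields
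\begin{equation}\label{lower}
|\det K_t(0)|\ge(Ct)^{-m}.
\end{equation}

Choose a scalar $(n-m)\times n$ matrix $S$ such that the square matrix $R$, whose
rows are those of $A(0)$ followed by those of $S$, is invertible. Put
$L_t=SK_t(0)$. The first $m$ rows of $RK_t(0)$ are the rows of $(AK_t)(0)$, and by
(\ref{norms}) each of them has length at most $t^{-1}$. The remaining rows form
$L_t$. The volume of a parallelepiped is at most the product of the volumes of two
complementary faces, so
$$|\det R|\,|\det K_t(0)|\le t^{-m}\det(L_tL_t^*)^{1/2}.$$
Together with (\ref{lower}), this gives
\begin{equation}\label{uniform}
\det(L_tL_t^*)\ge|\det R|^2\,C^{-2m}.
\end{equation}
The right side is positive and does not depend on $t$.

By (\ref{norms}), the matrices $K_t$ have a weak-$*$ cluster point $K_\infty$ as
$t\to\infty$. It lies in $M_n(\HH)$. Left multiplication by $A$ is weak-$*$
continuous, so $AK_\infty=0$. The map $K\mapsto K(0)$ is also weak-$*$ continuous,
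so $SK_\infty(0)$ has rank $n-m$ by (\ref{uniform}). We take for $K$ a set of $n-m$
columns of $K_\infty$ whose values at $0$ are linearly independent.
\end{proof}

\begin{corollary}\label{ore}
For $a\in\HH$ and $s\in\mathcal S$, there are $b,b'\in\HH$ and $r,r'\in\mathcal S$
such that $ar=sb$ and $r'a=b's$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{kernel} to the row $(s,-a)$. We obtain $b,r\in\HH$ with $sb=ar$
and $(b(0),r(0))\ne(0,0)$. If $r(0)=0$, then $s(0)b(0)=0$ and so $b(0)=0$, a
contradiction. Thus $r\in\mathcal S$. For the second equation, apply the first to
$a^*$ and $s^*$ and the reversed order, and take adjoints.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-ore}]
The set $\mathcal S$ is multiplicative and consists of units of $\U$. By Corollary
\ref{ore}, it satisfies the right Ore condition in $\HH$. Therefore $\OO$ is a
subring of $\U$, and it is the Ore localization of $\HH$ at $\mathcal S$. The
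homomorphism $a\mapsto a(0)$ sends $\mathcal S$ into $\C^\times$, so it extends to
$\OO$, and the extension is $\varepsilon$. If $\varepsilon(as^{-1})\ne0$, then
$a\in\mathcal S$, and $as^{-1}$ has the inverse $sa^{-1}$ in $\OO$. Hence $\OO$ is
local with maximal ideal $\m$.
\end{proof}

By Corollary \ref{ore}, the right fractions $as^{-1}$ and the left fractions
$s^{-1}a$ form the same set. Taking adjoints, we get
\begin{equation}\label{adjoint}
\OO^*=\OO^{\mathrm{rev}}.
\end{equation}

\section{Leading terms and monotone elements}\label{monotone-section}

We now develop the rules for calculating with Definition \ref{leading-def}.

\begin{lemma}\label{leading}
\begin{enumerate}[label=(\alph*)]
\item If $x<y$, then $y\OO\subset x\m$.
\item An element of $\U$ has at most one leading term.
\item An element with a leading term is invertible in $\U$.
\item A nonzero $a\in\C[G]$ has leading term $a_yy$, where $y=\min\supp a$.
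\end{enumerate}
\end{lemma}

\begin{proof}
If $x<y$, then $x^{-1}y>1$. So $x^{-1}y$ lies in the ideal $\m$, which proves (a).
If $f$ has leading term $cy$, then $y^{-1}f$ is a unit of $\OO$ with
$\varepsilon(y^{-1}f)=c$. This proves (c). It also shows that $f\notin y\m$, so by
(a) the element $f$ has no leading term at a point larger than $y$. Part (b)
follows. Part (d) is immediate from (a).
\end{proof}

\begin{lemma}\label{group}
The monotone elements form a subgroup of $\U^\times$, and
$\varphi_{ff'}=\varphi_f\circ\varphi_{f'}$.
\end{lemma}

\begin{proof}
The identity is monotone. Let $f$ and $f'$ be monotone, and let $x\in G$. Put
$y=\varphi_{f'}(x)$ and $z=\varphi_f(y)$. Then $f'x=yu'$ and $fy=zu$ for some units
$u,u'$ of $\OO$. Hence $ff'x=zuu'$, which proves the assertion about products. By
Lemma \ref{leading}(c), the element $f$ is invertible, and $f^{-1}z=yu^{-1}$. Since
$\varphi_f$ is an order preserving bijection, $f^{-1}$ is monotone.
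\end{proof}

The next theorem shows that the conditions on $\varphi_f$ come for free once
leading terms exist.

\begin{theorem}\label{automatic}
Let $f\in\U$. Suppose that, for every $x\in G$, the element $fx$ has a leading
term, and the element $f^*x$ has a leading term for the reversed order. Then $f$ is
monotone.
\end{theorem}

\begin{proof}
Define $\varphi(x)$ by $fx\in\varphi(x)\OO^\times$. If $x<x'$, then
$$fx'=(fx)(x^{-1}x')\in\varphi(x)\m.$$
If we had $\varphi(x')\le\varphi(x)$, then $fx'$ would lie in $\varphi(x')\m$ by
Lemma \ref{leading}(a), which is impossible. So $\varphi$ is strictly increasing.

Let $y\in G$. By hypothesis, there is $x\in G$ such that $x^{-1}f^*y$ is a unit of
$\OO^{\mathrm{rev}}$. By (\ref{adjoint}), its adjoint $y^{-1}fx$ is a unit of
$\OO$. Thus $\varphi(x)=y$, and $\varphi$ is surjective.
\end{proof}

\section{Nonzero sums of cyclic fractions are monotone}\label{fraction-section}

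This section completes the proof of Theorem \ref{main-monotone}. An element
$h\ne1$ of $G$ has infinite order, and every nonzero polynomial in $h$ is
invertible in $\U$ by Lemma \ref{leading}. So $\psi(h)$ is defined for every
$\psi\in\C(X)$.

\begin{lemma}\label{normal-form}
Every $f\in\F$ can be written as $f=\sum_{i=1}^k t_i\,\psi_i(h_i)$, where
$t_i\in G$, $h_i>1$ and $\psi_i\in\C(X)$, and any two of the cosets
$t_i\langle h_i\rangle$ have at most one common point.
\end{lemma}

\begin{proof}
Since $g\psi(h)g'=gg'\psi(g'^{-1}hg')$, we can write $f$ as a finite sum of terms
$t\psi(h)$ with $h\ne1$. Call two of the subgroups $\langle h\rangle$ equivalent if
they intersect nontrivially. This is an equivalence relation, because they are
infinite cyclic. The intersection of the finitely many subgroups in one class is an
infinite cyclic group. Let $h'$ be its generator with $h'>1$.

For each $\langle h\rangle$ in this class, we have $h'=h^N$ for some $N\ne0$. As
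$$\C(X)=\bigoplus_{r=0}^{|N|-1}X^r\,\C(X^N),$$
the term $t\psi(h)$ is a sum of terms $th^r\chi_r(h')$ with $\chi_r\in\C(X)$. After
making this replacement in every class, any two of the subgroups that occur are
equal or intersect trivially. Finally, we combine the terms that belong to the same
coset of the same subgroup. Distinct cosets of one subgroup are disjoint, and
cosets of subgroups with trivial intersection have at most one common point.
\end{proof}

\begin{theorem}\label{fraction-leading}
Every nonzero $f\in\F$ has a leading term.
\end{theorem}

\begin{proof}
Write $f$ as in Lemma \ref{normal-form}, and let $\psi_i=\sum_n c_{i,n}X^n$ be the
Laurent expansion of $\psi_i$ at $0$. Let $I$ be the set of indices $i$ for which
$\psi_i$ is not a Laurent polynomial. If $I$ is empty, then $f\in\C[G]$ and Lemma
\ref{leading}(d) applies. So assume that $I$ is not empty.

Define a function $F\colon G\to\C$ by
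$$F(g)=\sum_{(i,n)\,:\ t_ih_i^n=g}c_{i,n}.$$
Each of these sums has at most $k$ terms. Since $h_i>1$ and the order is left
invariant, the sequence $t_ih_i^n$ is strictly increasing in $n$. Also $c_{i,n}=0$
for all sufficiently negative $n$. So $\supp F$ lies in a finite union of
well-ordered sets, and it is well-ordered.

Let $i\in I$. Infinitely many $c_{i,n}$ are nonzero, and only finitely many points
of $t_i\langle h_i\rangle$ lie in another of the cosets. Hence $\supp F$ contains
infinitely many points of $t_i\langle h_i\rangle$. In particular, $\supp F$ is not
empty. Let $y$ be its least element. For each $i\in I$, we can then choose $n_i$
with $t_ih_i^{n_i}>y$, and write
$$\psi_i=\sum_{n<n_i}c_{i,n}X^n+X^{n_i}\chi_i,$$
where $\chi_i\in\C(X)$ has no pole at $0$. The element $\chi_i(h_i)$ is a quotient
of two polynomials in $h_i$, and its denominator has a nonzero constant term. So
$\chi_i(h_i)\in\OO$, and Lemma \ref{leading}(a) gives
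$t_ih_i^{n_i}\chi_i(h_i)\in y\m$.

It follows that $f\in p+y\m$, where
$$p=\sum_{i\notin I}t_i\psi_i(h_i)+\sum_{i\in I}\sum_{n<n_i}c_{i,n}\,t_ih_i^n
\ \in\ \C[G].$$
The terms omitted from $p$ all sit at points larger than $y$. Therefore $p_g=F(g)$
for every $g\le y$. By Lemma \ref{leading}(d), we have $p\in y(F(y)+\m)$, and so
$f$ has leading term $F(y)y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-monotone}]
The space $\F$ does not depend on the order. It is closed under taking adjoints and
under right multiplication by $G$. So by Theorem \ref{fraction-leading}, applied to
the given order and to its reverse, every nonzero $f\in\F$ satisfies the hypothesis
of Theorem \ref{automatic}. Hence it is monotone. The other assertions are Lemma
\ref{group}.
\end{proof}

\section{Eigenvalues of products and ranks of bordered matrices}\label{rank-section}

It remains to prove Theorems \ref{main-eigenvalue} and \ref{main-rank}.

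\begin{proof}[Proof of Theorem \ref{main-eigenvalue}]
Fix any left order on $G$ and any $x\in G$. By Theorem \ref{main-monotone}, the
element $f$ is invertible, and $fx$ has a leading term $cy$. Let $\lambda\ne0$. By
Lemma \ref{leading}(a), the element $(f-\lambda)x$ has leading term
$$\begin{cases}
cy & \text{if } y<x,\\
-\lambda x & \text{if } y>x,\\
(c-\lambda)x & \text{if } y=x \text{ and } c\ne\lambda.
\end{cases}$$
In each of these cases, $f-\lambda$ is invertible by Lemma \ref{leading}(c). So if
$f-\lambda$ is not invertible, then $y=x$ and $c=\lambda$. This determines
$\lambda$, and it holds for every left order and every $x$.
\end{proof}

Theorem \ref{main-eigenvalue} can be read as a statement about matrices over the
group algebra.

\begin{corollary}
Let $G$ be left orderable, let $n\ge2$, and let $a_1,\ldots,a_n,b_1,\ldots,b_n$ be
nonzero elements of $\C[G]$. Then the matrix
$$\begin{pmatrix}
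a_1&-b_1&&\\
&\ddots&\ddots&\\
&&a_{n-1}&-b_{n-1}\\
-\lambda b_n&&&a_n
\end{pmatrix}$$
has von Neumann rank $n$ for all $\lambda\in\C$ with at most one exception.
\end{corollary}

\begin{proof}
Let $f=a_1^{-1}b_1a_2^{-1}b_2\cdots a_n^{-1}b_n$. A column $(\xi_1,\ldots,\xi_n)$
over $\U$ in the kernel is determined by $\xi_1$, and it satisfies
$\xi_1=\lambda f\xi_1$. By Theorem \ref{main-eigenvalue}, the element $1-\lambda f$
is invertible for all $\lambda$ with at most one exception.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-rank}]
Let $B$ have size $n$. By Cramer's rule, the entries of $B_i^{-1}$ are rational
functions of a generator of the corresponding cyclic subgroup. So $B$ is invertible
over $\U$, and every entry of the column $e=d-vB^{-1}u$ lies in $\F$. Row and
column operations over $\U$ transform $A$ into $B\oplus e$, so
$$\rk A=n+\rk e.$$
If $e=0$, then $\rk A=n$. Otherwise, some entry of $e$ is a nonzero element of
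$\F$, and it is invertible in $\U$ by Theorem \ref{main-monotone}. Then $\rk e=1$
and $\rk A=n+1$.
\end{proof}

\end{document}
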